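\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{hall}{Hall's theorem, defect form}

\title{A half-page proof of the Gy\'arf\'as--S\'ark\"ozy--Selkow theorem\\
on matchings that avoid a colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as, S\'ark\"ozy and Selkow proved that if
$n\ge 2k+\lfloor (k-1)/(2^{t-1}-1)\rfloor$, then every $t$-colouring of the
edges of $K_n$ contains a matching of size $k$ that avoids some colour, and
that this bound is sharp. We give a half-page proof, which applies Hall's
theorem to the vertices of low degree. The same proof shows that $K_n$ can be
replaced by any $n$-vertex graph of minimum degree at least $2k-1$.
\end{abstract}

\section{Introduction}

A \emph{$t$-colouring} of a graph assigns one of the colours $1,\dots,t$ to
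each edge. The \emph{size} of a matching is its number of edges. A matching
\emph{avoids} a colour if none of its edges has that colour, and it
\emph{misses} the vertices that it does not cover. Throughout, $t\ge2$ and
$k\ge1$ are integers and
\[
p=\left\lfloor\frac{k-1}{2^{t-1}-1}\right\rfloor .
\]

\begin{theorem}[Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS}]\label{main}
If $n\ge 2k+p$, then every $t$-colouring of $K_n$ contains a matching of size
$k$ that avoids some colour. For $n=2k+p-1$ this is false.
\end{theorem}

\paragraph{Previous proofs.} We know of three.
\begin{enumerate}
\item The original proof \cite{GSS} applies the Tutte--Berge formula to each
of the $t$ graphs obtained by deleting one colour. Its main lemma describes
how the resulting barriers meet one another's components, by comparing three
barriers at a time. Iterating the lemma gives disjoint sets whose sizes
satisfy a doubling recursion.

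\item Goldwasser and Hansen \cite{GH} prove an equivalent statement about
polychromatic colourings, extending an argument of Axenovich et al.\
\cite{Ax} for perfect matchings. Their proof is elementary and has three
stages before the final count. A recolouring argument, applied to a doubly
extremal colouring, reduces the problem to ``ordered'' colourings
(Section~6 of \cite{GH}). The polychromatic ordered colourings are
characterised (Lemma~4.1(I)). A block-shifting operation then reduces these
to ``simply-ordered'' colourings (Lemma~4.2).

\item Buci\'c and Khamseh \cite{BK} prove the stronger result that the
matching can be replaced by a path on $2k$ vertices. They use a double
induction on an asymmetric version of the statement, starting from the
Gerencs\'er--Gy\'arf\'as theorem on the Ramsey numbers of paths.
\end{enumerate}

\paragraph{What is new.}
We give a simpler proof of Theorem~\ref{main}, for all $t$ and $k$. The idea
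is to consider, for each colour $i$, the set $L_i$ of vertices that lie on
fewer than $k$ edges of the other colours. These sets are automatically
disjoint, and one edge exchange shows that in a counterexample each $L_i$
contains a set violating Hall's condition. Disjointness then makes the doubling
recursion immediate.

The proof needs no Tutte--Berge formula and no analysis of components. It never
modifies the colouring, and it needs no stronger statement to carry an
induction. Its only tool is Hall's theorem, whose short proof we include, so
the argument depends on no outside result. With one sentence changed, it also
proves the following strengthening.

\begin{theorem}\label{degree}
Let $G$ be a graph with $n\ge 2k+p$ vertices and minimum degree at least
$2k-1$. Then every $t$-colouring of $G$ contains a matching of size $k$ that
avoids some colour.
\end{theorem}

For $t=2$ this is known from work on the Ramsey numbers of stars versus
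matchings, by Gy\'arf\'as and S\'ark\"ozy \cite{GS} and by Omidi, Raeisi and
Rahimi \cite{ORR}. For $t\ge3$ it appears to be new.

The idea of ordering the obstructions by size to get a doubling recursion
comes from \cite{GSS}, as does the example showing sharpness. The exchange in
Step~1 below is the textbook argument that a graph of minimum degree $\delta$
has a matching of size $\min\{\delta,\lfloor n/2\rfloor\}$. We use Hall's
theorem \cite{Hall} in the following standard form, due to Ore \cite{Ore}.

\begin{hall}
If every matching in a bipartite graph with sides $L$ and $R$ misses at least
$q$ vertices of $L$, then some $A\subseteq L$ satisfies $|A|\ge|N(A)|+q$, where
$N(A)$ is the set of neighbours of $A$.
\end{hall}

\begin{proof}
Let $M$ be a maximum matching and $U$ the set of vertices of $L$ that it
misses. Let $A\supseteq U$ be the set of vertices of $L$ reachable from $U$ by
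$M$-alternating paths. Each vertex of $N(A)$ is also reachable by such a path.
It is therefore covered by $M$, since otherwise we could augment $M$, and its
partner lies in $A\setminus U$. So $|N(A)|\le|A|-|U|\le|A|-q$.
\end{proof}

\section{The proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
Put $q=n-2k+1$. Then $q\ge p+1$, so $k\le(2^{t-1}-1)q$, and hence
\begin{equation}\label{small}
n=2k-1+q<(2^t-1)q .
\end{equation}
Let $G_i$ be the spanning subgraph formed by the edges not of colour $i$, and
suppose that no $G_i$ has a matching of size $k$. Let $L_i$ be the set of
vertices of degree less than $k$ in $G_i$. The sets $L_i$ are pairwise
disjoint: for $i\ne j$ every edge lies in $G_i$ or $G_j$, and every vertex lies
on at least $2k-1$ edges.

\medskip\noindent
\emph{Step 1: every matching of $G_i$ misses at least $q$ vertices of $L_i$.}
Otherwise, let $M$ be a largest matching of $G_i$ that misses at most $q-1$
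vertices of $L_i$. It misses at least $n-2(k-1)=q+1$ vertices in all, so it
misses two vertices $u,v\notin L_i$. By maximality, $M$ covers all
$G_i$-neighbours of $u$ and $v$. Thus $u$ and $v$ together send at least
$2k>2|M|$ edges of $G_i$ to $V(M)$, and some edge $xy\in M$ receives three of
them. Two of these three are disjoint. Replacing $xy$ by those two gives a
larger matching that still covers $V(M)$, a contradiction.

\medskip\noindent
\emph{Step 2: doubling.}
By Step~1, Hall's theorem applies to the edges of $G_i$ between $L_i$ and its
complement. It gives a set $A_i\subseteq L_i$ with
\[
|A_i|\ge|N_i|+q,
\]
where $N_i$ is the set of $G_i$-neighbours of $A_i$ outside $L_i$. Number the
colours so that $|A_1|\le\dots\le|A_t|$.

Let $i<j$ and $v\in A_i$. We have $|A_j\setminus N_i|\ge|A_i|-|N_i|\ge q\ge1$.
Choose any $w\in A_j\setminus N_i$. Since $w$ lies in neither $L_i$ nor $N_i$,
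the edge $vw$ has colour $i$. So it is an edge of $G_j$, and as $v\notin L_j$
we get $v\in N_j$. Thus $N_j$ contains the disjoint sets $A_1,\dots,A_{j-1}$,
and
\[
|A_j|\ge q+|A_1|+\dots+|A_{j-1}|\qquad(1\le j\le t).
\]
Hence $|A_j|\ge2^{j-1}q$ for every $j$, and
$n\ge|A_1|+\dots+|A_t|\ge(2^t-1)q$, contradicting \eqref{small}.
\end{proof}

\section{Sharpness and the minimum degree version}

\begin{proof}[Proof of the second assertion of Theorem~\ref{main}]
Let $n=2k+p-1$. Partition the vertices into sets $V_1,\dots,V_t$ with
$|V_i|=2^{i-1}p$ for $i<t$. This is possible because these first $t-1$ parts
(which are empty if $p=0$) have $(2^{t-1}-1)p\le k-1$ vertices in total. Colour
each edge with the least index of a part that it meets.

In a matching that avoids colour $t$, every edge meets
$V_1\cup\dots\cup V_{t-1}$, so there are at most $k-1$ edges. A matching that
avoids a colour $i<t$ can match vertices of $V_i$ only to the $|V_i|-p$
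vertices of $V_1\cup\dots\cup V_{i-1}$. It therefore covers at most $n-p=2k-1$
vertices, and again has at most $k-1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
The proof in Section~2 used only two properties of the host graph. The first
is that every vertex lies on at least $2k-1$ edges, which is now the
hypothesis. The second is that the pair $vw$ in Step~2 is an edge. In $G$, the
vertex $v$ is non-adjacent to at most $(n-1)-(2k-1)=q-1$ other vertices, while
$A_j\setminus N_i$ has at least $q$ vertices and does not contain $v$. So we
can choose $w\in A_j\setminus N_i$ adjacent to $v$. The rest of the proof is
unchanged.
\end{proof}

\end{document}
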